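\documentclass{article}
\usepackage[english]{babel}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\scal}[1]{{\left\langle{#1}\right\rangle}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\nn}{\mathcal{N}}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{Deep thermalization for a chain of free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an infinite chain of free fermions with real hopping of finite range, started from the N\'eel state. At time $t$ we measure all the occupation numbers outside a finite block, which leaves the block in a random pure state. We prove that the law of this state converges to the real Gaussian Haar ensemble as $t\to\infty$, as conjectured by Lucas, Piroli, De Nardis and De Luca. The Hamiltonian, the initial state and the measurement basis are all deterministic. First, we prove a universality theorem: the Haar ensemble appears on average over the blocks of any real Slater determinant whose matrix of squared covariances is close to a constant matrix. Then, we show that a mesoscopic window of the chain is of this type once the other sites have been measured.
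\end{abstract}

\tableofcontents

\section{Introduction}

Thermalization of an isolated quantum system usually means the relaxation of the density matrix of a small region $A$. A finer object is obtained by measuring the complement of $A$ and keeping the outcome. The region is then in a random pure state, whose law is called the projected ensemble \cite{Cotler},\cite{Choi} (see \cite{GLTZ} for earlier work on conditional wave functions). Its convergence to a universal law is known as deep thermalization; we refer to \cite{review} for a survey. It has been proved for Haar random states \cite{Cotler}, for dual-unitary circuits \cite{HoChoi},\cite{CL}, and for random measurement bases \cite{WR}. There are also results on the late-time states of Hamiltonians satisfying non-resonance conditions \cite{MHHP}, which free fermions do not satisfy.

For free fermions, both the evolution and the measurements preserve quasi-free (Gaussian) states. Lucas, Piroli, De Nardis and De Luca \cite{LPDD} conjectured the following for the tight-binding chain started from the N\'eel state, the volume and then the time being sent to infinity. The number of particles in $A$ becomes binomial, and given this number the state becomes uniformly distributed among the Slater determinants which are real in a suitable gauge. They supported this with Monte Carlo simulations. Bejan, B\'eri and McGinley \cite{BBM} proved convergence to a Gaussian Haar ensemble when the state of the whole system is itself a Haar random Gaussian state. More recently, Russotto, Klobas, Calabrese and Bertini \cite{RKCB} and Sun and Zhang \cite{SZ} proposed Gaussian Scrooge ensembles as the general limit, and \cite{RKCB} contains further numerical tests for the N\'eel state. As far as we know, the convergence has not been proved for any quench with a fixed Hamiltonian of free fermions.

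In this article we prove the conjecture for the N\'eel state, for every real hopping of finite range with a nonzero nearest-neighbor term. The only randomness is that of the outcomes, and the rotation invariance of the limit is not a symmetry of the model. We obtain it by revealing the outcomes one at a time, in a random order. A state is described by a real symmetric orthogonal matrix $O$, and each measurement acts on $O$ by a fractional linear map.
\vspace{0.5cm}

In the second section we study this process for an arbitrary $O$ on $n$ sites. The squares $w_{xy}=O_{xy}^2$ are the conductances of an electrical network, and on average a measurement eliminates one vertex of this network. We control the fluctuations (Proposition \ref{prop:network}) by adapting the matrix martingale of Kyng and Sachdeva \cite{KS} for approximate Gaussian elimination. We then show that the measurements almost do not amplify a suitable norm on tensors (Proposition \ref{prop:tensor}). This gives a universality theorem (Theorem \ref{theo:universal}): if $J$ is the matrix with all entries $1/n$ and
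\[
\norm{w-J}\leq n^{-\chi}
\]
for some $\chi>0$, then the projected ensemble, averaged over the blocks, converges to the Haar ensemble.

In the third section we turn to the chain, whose state is a band matrix and does not satisfy this condition. We show that the condition holds on a window of size a small power of $t$ after all the other sites have been measured (Proposition \ref{prop:window}). The conjecture follows (Theorem \ref{theo:main}).

\section{Universality of projected ensembles for real quasi-free states}

The following notations are used throughout.
\begin{itemize}
\item We write $|r|$ for the Euclidean norm of a vector, matrix or tensor, $|r|_1$ for the $\ell^1$ norm, $\norm{\cdot}$ for the operator norm and $\circ$ for the entrywise product. On a set of $k$ sites, $J$ is the matrix with all entries $1/k$. A list of signs is identified with a diagonal matrix.
\item For a symmetric matrix we write $Q(f)=\scal{f,Qf}$, and inequalities between matrices are in the sense of quadratic forms. The Schur complement of $Q\geq0$ on a set $F$ is defined by $(\Sc_FQ)(f)=\min\{Q(g): g|_F=f\}$. It is nondecreasing in $Q$.
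\item On a system of $N$ sites we write $X\prec Y$ if for all $\eps,D>0$ we have $\P(X>N^\eps Y+N^{-D})\leq N^{-D}$ for large $N$, uniformly in the sites and sets on which $X,Y$ depend. This is a variant of the stochastic domination of \cite{EKY}. Polynomially many such bounds hold simultaneously, and $X\prec Y+N^{-c}X$ implies $X\prec Y$.
\item The positive constants $C,c$ may change from line to line.
\end{itemize}

\subsection{Measurements on real quasi-free states}

We call \emph{reflection} on a finite set $\Lambda$ a real symmetric matrix $O$ with $O^2=1$. It describes the Slater determinant with $\scal{c_y^*c_x}=(\delta_{xy}+O_{xy})/2$. Let us measure $s_x=2c_x^*c_x-1$ on a set $B$, and let $F=\Lambda\setminus B$. The state left on $F$ is quasi-free \cite{Bravyi}. By the Wick formula (see Appendix A of \cite{LPDD}), the probability of the outcome and the new matrix are
\begin{align}\label{eq:born}
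\P(s_B)&=2^{-|B|}\,|\det(O_{BB}+s_B)|~, & O^F&=O_{FF}-O_{FB}(O_{BB}+s_B)^{-1}O_{BF}~.
\end{align}
The measurements commute, so they may be performed in any order, and all the $O^F$ are functions of one random outcome $s\in\{\pm1\}^\Lambda$.

\begin{defi}
The \emph{projected ensemble} on $A\subset\Lambda$ is the law of $O^A$. The \emph{real Gaussian Haar ensemble} on $\ell$ sites is the law of $h\sigma h^T$, where $h\in\mathrm O(\ell)$ and $\sigma\in\{\pm1\}^\ell$ are uniform and independent.
\end{defi}

Since $\mathrm{SO}(\ell)$ is transitive on the reflections of given trace, this is the only $\mathrm{SO}(\ell)$-invariant law under which the trace is distributed as a sum of $\ell$ independent uniform signs.

To a reflection we associate the symmetric stochastic matrix $w=O\circ O$ and the Laplacian $K=1-w$, so that $K(f)=\frac12\sum_{x,y}w_{xy}(f_x-f_y)^2$.

Consider the measurement of one site $j$. A tilde denotes the restriction to $\Lambda\setminus\{j\}$. Write $d=O_{jj}$ and $u=(O_{xj})_{x\neq j}$. When $|d|<1$ we put
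\begin{align}\label{eq:step}
\xi&=\frac1{s_j+d}~, & O'&=\tilde O-\xi uu^T~, & r'&=\tilde r-\xi r_ju\quad\text{for any vector $r$}.
\end{align}
Thus $O'$ is the new state, and $r\mapsto r'$ is a linear map which transports vectors along with it. When $|d|=1$ we have $u=0$ and we put $\xi=0$.

\begin{lem}\label{lem:step}
The matrix $O'$ is a reflection of trace $\tr O-s_j$, and $\E\xi=0$. If $|d|<1$, then $|u|^2\,\E\xi^2=1$ and:
\begin{enumerate}
\item $O'r'=(Or)'$ and $\scal{r',v'}=\scal{r,v}-\xi\big(r_j(Ov)_j+v_j(Or)_j\big)$.
\item $K'=\Sc_{\Lambda\setminus\{j\}}K+X$, where $X=2\xi\diag(u)\,\Gamma\diag(u)$ and $\Gamma=\tilde O+\frac{d}{1-d^2}uu^T$. Moreover $\Gamma u=0$ and $\norm{\Gamma}\leq1$.
\item $\scal{r,(O+s)^{-1}v}=\xi r_jv_j+\scal{r',(O'+\tilde s)^{-1}v'}$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $|d|=1$ is clear. Otherwise $O^2=1$ gives $|u|^2=1-d^2$, $\tilde Ou=-du$ and $\tilde O^2=1-uu^T$. The outcome $s_j$ has probability $(1+s_jd)/2$, so $\E\xi=0$, and for both outcomes
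\begin{align}\label{eq:xi}
\xi^2(1-d^2)=1-2d\xi~.
\end{align}
We have $O'u=-s_ju$, and $O'=\tilde O$ is an involution on $u^\perp$. This proves the first claims. Assertion 1 follows by expanding, using \eqref{eq:xi} together with $\scal{u,\tilde r}=(Or)_j-dr_j$ and $\tilde O\tilde r=\widetilde{Or}-r_ju$. For assertion 2, write $p=u\circ u$. Then $K'=\tilde K+2\xi\diag(u)\tilde O\diag(u)-\xi^2pp^T$, while the Schur complement is $\tilde K-pp^T/(1-d^2)$, and we use \eqref{eq:xi} again. Assertion 3 is the block inversion formula.
\end{proof}

In particular, under successive measurements the entries $O_{xy}$ at unmeasured sites are martingales, a fact known for general determinantal processes \cite{BQS}. Also $K(f)$, for a fixed function $f$, and $|r|^2$, for a transported vector $r$, are supermartingales.

\begin{lem}\label{lem:green}
Let $s$ be an outcome on $\Lambda$ of positive probability and let $G=(O+s)^{-1}$. Then $G_{AA}=(O^A+s_A)^{-1}$ for any $A$. We have $G_{xx}=s_x/2$, and $G_{xy}=0$ if $x\neq y$ and $s_x=s_y$. If $s_x\neq s_y$ and $s^{xy}$ is obtained by flipping both signs, then
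\begin{align}\label{eq:pivot}
4G_{xy}^2=\P(s^{xy})/\P(s)~.
\end{align}
In particular $\E G_{xy}^2\leq1/4$ for all $x,y$.
\end{lem}

\begin{proof}
The first claim is block inversion. Since $(O+s)^2=s(O+s)+(O+s)s$, we have $sG+Gs=1$, which gives the second. Finally $\det(O+s^{xy})/\det(O+s)$ is the minor of $1-2Gs$ on $\{x,y\}$, which equals $4G_{xy}^2$.
\end{proof}

\subsection{Measurements in random order}

We now fix $F\subset\Lambda$, with $|\Lambda|=N$, and measure the sites of $\Lambda\setminus F$ in a uniformly random order independent of $s$. At each step the next site $j$ is uniform among the remaining ones outside $F$. Sums over $j$ below run over these candidates.

\begin{lem}\label{lem:conc}
Let $Z_i$ be a function of the first $i$ steps, and let $A_{i,j}\geq0$ be known before step $i$. Assume that $v=\max_i\|\sum_jA_{i,j}\|$ is bounded by a power of $N$.
\begin{enumerate}
\item Suppose that the $Z_i$ are symmetric matrices of size at most $N$, with mean zero given the past and the chosen site $j$, and that $Z_i^2\leq A_{i,j}$. Then $\max_l\|\sum_{i\leq l}Z_i\|\prec\sqrt v$.
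\item If the $Z_i$ are scalars with $0\leq Z_i\leq A_{i,j}$, then $\sum_iZ_i\prec v$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the matrix Freedman inequality \cite{Tropp}: a symmetric matrix martingale of size $N$ started at $0$, with increments of norm at most $R$ and predictable quadratic variation of norm at most $V$, reaches the norm $x$ with probability at most $2N\exp(-x^2/(2V+2Rx/3))$.

Fix a threshold $v_0$ and suppress the increments for which $\|\sum_jA_{i,j}\|>v_0$. Since $j$ is uniform, in the first case we can take $R=\sqrt{v_0}$ and $V=v_0\sum_{k\leq N}1/k$. In the second case the conditional means add up to at most $v_0(1+\log N)$, and for the centered sum we can take $R=v_0$ and $V=v_0^2(1+\log N)$. We conclude by a union bound over $O(\log N)$ dyadic values of $v_0$.
\end{proof}

Let $w_0,K_0$ be the initial matrices and $w,K$ the current ones. We compare $K$ with the Schur complement $\bar K=1-\bar w$ of $K_0$ on the set of unmeasured sites, which does not depend on the outcomes. A star denotes the maximum over time, as long as the sites involved are unmeasured.

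\begin{prop}\label{prop:network}
Let $\rho\leq N^{-c}$, and let $0\leq\mu\leq1$ be a matrix supported on $F$. Assume that $Q_0=K_0+\mu$ is invertible and that
\begin{align}\label{eq:hyp}
\max_{x,y}(w_0)_{xy}&\leq C\rho~, & \scal{z,Q_0^{-1}z}&\leq C\left(|z|^2+\rho|z|_1^2\right)\quad\text{for all $z$}.
\end{align}
Then there is $\delta\prec\sqrt\rho$ such that at all times
\begin{align}\label{eq:compare}
\max_{x,y}w_{xy}&\prec\rho~, & \pm(K-\bar K)&\leq\delta(\bar K+\mu)\leq3\delta~.
\end{align}
Moreover, fix a site $x$ and a set $T\supset\Lambda\setminus F$. Let $p$ be the restriction to $T$ of the row $x$ of $w$, and let $P=|p|$, with initial value $P_0$. Then
\begin{align}\label{eq:row}
P_*^2\prec P_0^2+\scal{p,\bar wp}_*~.
\end{align}
\end{prop}

\begin{proof}
If $B$ is the set of measured sites, $\bar w$ is the restriction of $w_0+w_0\,((K_0)_{BB})^{-1}w_0$. Since $((K_0)_{BB})^{-1}\leq(Q_0^{-1})_{BB}$, the second inequality of \eqref{eq:hyp} gives
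\begin{align}\label{eq:wbar}
0\leq\bar w_{xy}\leq C\left(\max w_0+\rho\right)~.
\end{align}
Let $Q$ be the sum of $Q_0$ and of the matrices $X$ of Lemma \ref{lem:step} produced so far, extended by zero. By induction, the Schur complement of $Q$ on the unmeasured sites is $K+\mu$, and $Q\geq K+\mu$. Let $\delta$ be the running maximum of $\|Q_0^{-1/2}(Q-Q_0)Q_0^{-1/2}\|$. We stop the process as soon as $\delta>1/2$ or $\max w>\sqrt\rho$. Let $\Phi\leq\sqrt\rho$ be the largest entry of $w$ seen strictly before this time. All the steps performed have $|\xi|\leq2$.

{\bf The Laplacian:} This part follows \cite{KS}. Let $E_j(f)=\sum_yw_{jy}(f_y-f_j)^2$, so that $\sum_jE_j\leq2K\leq3Q_0$. Since $\Gamma u=0$ we have $Xf=2\xi\,u\circ\Gamma(u\circ(f-f_j))$. Hence $|Xf|^2\leq16\Phi E_j(f)$ and $|Xf|_1^2\leq16E_j(f)$. By \eqref{eq:hyp},
\[
XQ_0^{-1}X\leq C(\Phi+\rho)E_j~.
\]
Lemma \ref{lem:conc} applied to $Q_0^{-1/2}XQ_0^{-1/2}$ gives $\delta\prec(\Phi+\rho)^{1/2}$, and in particular $\delta\prec\rho^{1/4}$. Taking Schur complements in $(1-\delta)Q_0\leq Q\leq(1+\delta)Q_0$ gives the second part of \eqref{eq:compare}.

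{\bf The entries:} The increment of $O_{xy}$ is $-\xi O_{xj}O_{jy}$, and $\sum_jw_{xj}w_{jy}\leq P|w_y|$, where $w_y$ is the row $y$. Thus
\begin{align}\label{eq:entry}
(w_{xy})_*\prec(w_0)_{xy}+P_*\max|w_y|~,
\end{align}
the maximum being over the times before the stopping time, at which $|w_y|\leq\rho^{1/4}$. So $\Phi_x=\max_{y\in T}(w_{xy})_*$ satisfies $\Phi_x\prec P_0+\rho^{1/4}P_*$.

{\bf The rows:} We have $(a-b)^4\leq a^4-4a^3b+C(a^2b^2+b^4)$. So the increment of $P^2=\sum_{y\in T}O_{xy}^4$ is at most
\[
-4\xi O_{xj}\sum_{y\in T\setminus\{j\}}O_{xy}^3O_{yj}+Cw_{xj}(wp)_j+C\Phi w_{xj}^2~.
\]
The first term is centered. Since $O$ is orthogonal, its squares add up over $j$ to at most $C\Phi_x^2P^2$. The other terms add up to at most $C\scal{p,wp}+C\Phi P^2$, and $\scal{p,wp}\leq\scal{p,\bar wp}+3\delta P^2$. By Lemma \ref{lem:conc},
\[
P_*^2\prec P_0^2+P_0P_*+\rho^{1/4}P_*^2+\scal{p,\bar wp}_*~,
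\]
which is \eqref{eq:row} for the stopped process.

Take now $T=\Lambda$. By \eqref{eq:row} and \eqref{eq:wbar}, every row satisfies $|w_x|_*^2\prec\rho$. Then \eqref{eq:entry} gives $\max w\prec\rho$, and so $\delta\prec\sqrt\rho$. These bounds hold up to and including the stopping time. Hence the probability that the process is stopped is smaller than any power of $N$.
\end{proof}

\begin{defi}
A reflection on $k$ sites is \emph{flat} if $\norm{w-J}\leq k^{-1/3}$ and $\max w\leq k^{-9/10}$.
\end{defi}

\begin{prop}\label{prop:flat}
Let $0<\chi\leq1/3$, and let $O$ be a reflection on $n$ sites with $\norm{w-J}\leq n^{-\chi}$. For any set $F$ of $k\leq n^\chi$ sites, $O^F$ is flat with probability at least $1-C_\chi k^{-2}$.
\end{prop}

\begin{proof}
We may assume that $k$ is large. Suppose first that $k\geq n^{\chi/3}$, and take $\mu=1_F1_F^T/k$. Let $m$ and $m_F$ be the means of a function $f$ on $\Lambda$ and on $F$. Then $|m-m_F|\leq k^{-1/2}|f-m|$ and $\mu(f)=km_F^2$, while $K_0(f)\geq|f-m|^2/2$. Hence
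\[
|\scal{z,f}|\leq|z|\,|f-m|+|z|_1|m|\leq C\left(|z|+k^{-1/2}|z|_1\right)Q_0(f)^{1/2}~,
\]
and \eqref{eq:hyp} holds with $\rho=1/k$. The matrix $K_0$ lies between $(1\pm n^{-\chi})(1-J)$, and $\Sc_F(1-J)=1-J$. So at the end $\|\bar w-J\|\leq n^{-\chi}\leq1/k$. By \eqref{eq:compare}, $O^F$ is flat with probability at least $1-Cn^{-2}$.

In general, choose $F=F_0\subset F_1\subset\cdots\subset F_r$ with $|F_i|=k^{3^i}$, where $r$ is maximal subject to $|F_r|\leq n^\chi$. The first case applies from $\Lambda$ to $F_r$, and then from $F_{i+1}$ to $F_i$ with $\chi=1/3$. The probabilities of failure add up to at most $Ck^{-2}$.
\end{proof}

\subsection{Transport of tensors}

Let $O$ be a reflection on $N$ sites, which we measure in random order. We write $O_k$ for the state when $k$ sites remain, and $r(k)$ for the image of a vector $r$ under the successive maps \eqref{eq:step}. We write $[r,v]_k$ for the sum of the quantities $\xi r_jv_j$ over the steps already performed, the vectors being evaluated at the time of each step. If no step has $|d|=1$, Lemma \ref{lem:step} gives
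\begin{align}\label{eq:resolvent}
\scal{r,(O+s)^{-1}v}=[r,v]_k+\scal{r(k),(O_k+s)^{-1}v(k)}~.
\end{align}

Fix signs $\tau_1,\dots,\tau_m$. Let $\Delta$ be a finite signed measure with finite moments on the $m$-tuples of vectors $(r^1,\dots,r^m)$ such that $Or^a=\tau_ar^a$. By Lemma \ref{lem:step} these relations are preserved by the transport.

\begin{defi}
A \emph{diagram} $\pi$ is a partition of $\{1,\dots,m\}$ into singletons and pairs, with one factor attached to each block. The factor of a singleton $\{a\}$ is the vector $r^a(k)$. The factor of a pair $\{a,b\}$ is either the vector $r^a(k)\circ r^b(k)$, or one of the two scalars $\scal{r^a(k),r^b(k)}$ and $[r^a,r^b]_k$. We write $D_\pi(k)$ for the integral under $\Delta$ of the tensor product of the factors. If $\pi$ has $p(\pi)$ vector pairs and $q(\pi)$ scalar pairs, we define for $0<\kappa\leq1/10$
\[
\nn_k=\sum_\pi k^{\frac34p(\pi)-\kappa q(\pi)}\,|D_\pi(k)|^2~.
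\]
\end{defi}

\begin{prop}\label{prop:tensor}
Let $5\leq k_0\leq N$, and let $\Omega$ be the event that $O_k$ is flat for all $k_0<k\leq N$. Then
\[
\E\left(1_\Omega\,\nn_{k_0}\right)\leq C_{m,\kappa}\,N^{\kappa m}\,\nn_N~.
\]
\end{prop}

\begin{proof}
Assume that $O_k$ is flat, and put $\Phi=k^{-9/10}$; then $|\xi|\leq2$. Fix $\pi$ and write $D=D_\pi(k)$ and $\nu=k^{-\frac34p(\pi)+\kappa q(\pi)}\nn_k\geq|D|^2$. We shall prove that
\begin{align}\label{eq:onestep}
\sum_j\E_{s_j}|D_\pi(k-1)|^2\leq k|D|^2+Ck^{-c}\nu~,
\end{align}
with $C,c$ depending only on $m$ and $\kappa$. The weights grow by a factor at most $(k/(k-1))^{\kappa m}$ in one step. So the conditional mean of $\nn_{k-1}$ is at most $(k/(k-1))^{\kappa m}(1+Ck^{-1-c})\nn_k$, and the proposition follows by iteration. A quantity bounded by $Ck^{-c}\nu$ will be called negligible.

{\bf Expansion of one step:} Let $Or=\tau r$ and $Ov=\tau'v$. By Lemma \ref{lem:step} the factors become
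\begin{align*}
r'&=\tilde r-\xi r_ju~, & r'\circ v'&=\tilde r\circ\tilde v-\xi r_j\,u\circ\tilde v-\xi v_j\,u\circ\tilde r+\xi^2r_jv_j\,u\circ u~,\\
[r,v]'&=[r,v]+\xi r_jv_j~, & \scal{r',v'}&=\scal{r,v}-\xi(\tau+\tau')r_jv_j~.
\end{align*}
Thus $D_\pi(k-1)=\Pi_jD+\sum_B\xi^{|B|}Y_B(j)$. Here $\Pi_j$ deletes the entries with an index equal to $j$, and $B$ runs over the ways of choosing a correction term in at least one factor. Let $n_1$ be the number of singletons corrected in $B$. Let $n_2$ and $n_3$ be the numbers of vector pairs corrected at order $\xi$ and $\xi^2$, and $n_4$ the number of scalar pairs corrected. Then $|B|=n_1+n_2+2n_3+n_4$.

In $Y_B(j)$, exactly $n_1+n_2+2n_3+2n_4$ of the vectors $r^a$ are evaluated at $j$. Form a diagram $\pi'$ by grouping these into vector pairs and at most one singleton, by making singletons of the $n_2$ remaining members of corrected pairs, and by keeping the other blocks. Then
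\[
p(\pi')=p(\pi)-n_2+n_4+\lfloor(n_1+n_2)/2\rfloor~,\qquad q(\pi')=q(\pi)-n_4~.
\]
Up to a bounded factor, $Y_B(j)$ is obtained from $D_{\pi'}(k)$ as follows. We set the indices of the regrouped blocks equal to $j$, restrict the other indices, multiply $n_2$ of them entrywise by $u$, and take the tensor product with $n_1$ copies of $u$ and $n_3$ copies of $u\circ u$. Since $|u|\leq1$, $\max_iu_i^2\leq\Phi$ and $|u\circ u|^2\leq\Phi$, we get
\begin{align}\label{eq:theta}
\sum_j|Y_B(j)|^2\leq C\theta_B\,\nu~,\qquad\theta_B=k^{-\frac3{20}n_2-\frac9{10}n_3-\frac34\lfloor(n_1+n_2)/2\rfloor-(\frac34+\kappa)n_4}~.
\end{align}
We call $B$ simple if it corrects one singleton and nothing else. Then $\theta_B=1$, and in all other cases $\theta_B\leq k^{-c}$. We shall also use
\begin{align}\label{eq:pin}
\scal{u,\tilde r}=(\tau-d)\,r_j~.
\end{align}
In words, contracting a singleton index with $u$ sets this index equal to $j$, up to a factor at most $2$.

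{\bf Terms quadratic in $Y$:} By \eqref{eq:theta}, the sum over $j$ of $|\scal{Y_B,Y_{B'}}|$ is negligible unless $B$ and $B'$ are both simple. If they correct two different singletons, \eqref{eq:pin} bounds this sum by $4|D_{\pi''}(k)|^2\leq4k^{-3/4}\nu$, where $\pi''$ joins the two singletons in a vector pair. If $B=B'$ is simple, then since $|u|^2\E\xi^2=1$, the quantity $\E\xi^2|Y_B(j)|^2$ is the sum of the squared entries of $D$ in which the corrected index, and no other, equals $j$. These sets of entries are disjoint from each other and from those of $\Pi_jD$. Together with $|\Pi_jD|^2$, these terms contribute at most $|D|^2$ for each $j$.

{\bf Terms linear in $Y$:} These are $2\sum_j\E(\xi^{|B|})\scal{\Pi_jD,Y_B(j)}$. They vanish when $|B|=1$. For $|B|\geq2$ there are four cases.
\begin{enumerate}
\item If $n_1\geq1$, we contract one factor $u$ with $\Pi_jD$ and use \eqref{eq:pin}. The Cauchy--Schwarz inequality in $j$ gives the bound $C\theta_B^{1/2}\nu$, which is negligible.
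\item If $n_1=n_2=n_3=0$, then $n_4\geq2$, and the term is at most $C(k\theta_B)^{1/2}\nu\leq Ck^{-1/4}\nu$.
\item Suppose that $n_1=0$ and $n_2+n_3\geq1$, and that $(n_2,n_3,n_4)\neq(0,1,0)$. We move one entrywise factor $u$ from $Y_B(j)$ to $\Pi_jD$. The resulting tensors satisfy $\sum_j|u\circ\Pi_jD|^2\leq|D|^2$ because $w$ is stochastic, and the bound \eqref{eq:theta} loses one factor $\Phi$. So the term is at most $C(\theta_B/\Phi)^{1/2}\nu$. If $n_3\geq1$ or $n_2\geq2$ we have $\theta_B/\Phi\leq k^{-3/20}$. Otherwise $n_2=1$ and $n_4\geq1$, and $\theta_B/\Phi\leq k^{-\kappa}$.
\item In the last case $B$ corrects a single vector pair at order $\xi^2$. Let $D_i$ be the slice of $D$ where the index of this pair is $i$. The term is
\[
2\sum_j\frac1{1-w_{jj}}\sum_{i\neq j}w_{ij}\scal{\Pi_jD_i,\Pi_jD_j}=2\sum_{i,j}w_{ij}\scal{D_i,D_j}+O\left(\Phi^{1/2}|D|^2\right)~.
\]
To remove $\Pi_j$ we used $\sum_iw_{ij}^2\leq\Phi$ and $\sum_{i,j}|(1-\Pi_j)D_i|^2\leq m|D|^2$. By flatness, the last sum is at most $k^{-1/3}|D|^2+k^{-1}|\sum_iD_i|^2$. Now $\sum_iD_i$ is the tensor of the diagram in which the vector pair is replaced by a scalar product. Hence $|\sum_iD_i|^2\leq k^{3/4+\kappa}\nu$, and the term is negligible.
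\end{enumerate}
This proves \eqref{eq:onestep}.
\end{proof}

\subsection{Convergence to the Haar ensemble}

\begin{theo}\label{theo:universal}
Fix $\chi>0$ and $\ell\geq1$. Let $O$ be a reflection on $\{1,\dots,n\}$ with $\norm{O\circ O-J}\leq n^{-\chi}$. Then the average of the projected ensembles of the $\lfloor n/\ell\rfloor$ consecutive blocks of length $\ell$ converges weakly to the real Gaussian Haar ensemble as $n\to\infty$, uniformly in $O$.
\end{theo}

We may assume that $\chi\leq1/3$. We consider any sequence of such reflections, and a limit point $\nu_\ell$ of the averaged ensembles. For $\sigma\in\{\pm1\}^\ell$, let $U_\sigma$ be the open set of reflections with $\det(O+\sigma)\neq0$. Let $H_\sigma$ be the group of orthogonal matrices commuting with $\sigma$; it acts on $U_\sigma$ by conjugation. We first prove a partial invariance.

\begin{prop}\label{prop:partial}
For every $\sigma$, the restriction of $\nu_\ell$ to $U_\sigma$ is invariant under $H_\sigma$.
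\end{prop}

\begin{proof}
Let $N=\lfloor n^\chi/2\rfloor$ and $M=\lfloor N^{1/100}\rfloor$. Take any $M$ blocks $A_1,\dots,A_M$, with union $\mm$, and a set $S$ of $N$ other sites. We measure first the complement of $S\cup\mm$, then $\mm$, and then $S$ in random order.

{\bf The vectors attached to the blocks:} By Proposition \ref{prop:flat}, with probability tending to one $\hat O=O^{S\cup\mm}$ is flat, so that its entries are at most $N^{-9/20}$. By \eqref{eq:born} the law of $s_\mm$ then has density $1+o(1)$ with respect to the uniform law. So we may assume that $I=\{i:s_{A_i}=\sigma\}$ has $(2^{-\ell}+o(1))M$ elements, and that both sets $\mm_\pm=\{x\in\mm:s_x=\pm1\}$ have at least $M/3$ elements.

Let $G^0=(\hat O_{\mm\mm}+s_\mm)^{-1}$, and let $(r_x)_{x\in\mm}$ be the columns of $R=\hat O_{S\mm}G^0$. From $\hat O^2=1$ we get $O^SR=-Rs_\mm$ and $R^TR=G^0(1-\hat O_{\mm\mm}^2)G^0$. Hence
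\begin{align}\label{eq:frame}
O^Sr_x=-s_xr_x~,\qquad\norm{G^0-s_\mm}+\norm{R^TR-1}+\max_{y,x}|R_{yx}|\leq CN^{-2/5}~.
\end{align}
Put $G^S=(O^S+s_S)^{-1}$. For an $\ell$-tuple of vectors $\mathbf v$, let $Z(\mathbf v)$ be the matrix with entries $\scal{v_a,G^Sv_b}$. By block inversion and Lemma \ref{lem:green}, for $i\in I$,
\begin{align}\label{eq:block}
(O^{A_i}+\sigma)^{-1}=\sigma+Z(\mathbf r_i)+O(N^{-2/5})~,\qquad\mathbf r_i=(r_x)_{x\in A_i}~.
\end{align}

{\bf Comparison with Gaussian vectors:} With auxiliary independent standard Gaussian variables $\gamma_{a,x}$, define $\mathbf g=(g_1,\dots,g_\ell)$ by
\[
g_a=|\mm_{\sigma_a}|^{-1/2}\sum_{x\in\mm_{\sigma_a}}\gamma_{a,x}\,r_x~.
\]
Let $\Delta$ be the empirical law of $(\mathbf r_i)_{i\in I}$ minus the law of $\mathbf g$. It does not depend on the outcomes in $S$. Fix a monomial in the entries of $Z$, of degree $m/2\geq1$. It involves $m$ vectors of the tuple, possibly with repetitions, and we view $\Delta$ as a measure on these $m$ vectors. We claim that $\nn_N\leq CM^{-1/2}$. The diagrams containing a factor $[\cdot,\cdot]_N$ vanish, and for the others we use \eqref{eq:frame}.
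\begin{itemize}
\item For a vector pair we have $N^{3/4}|r_x\circ r_y|^2\leq CN^{-1/20}$. The coordinates of $g_a$ have variance $O(N^{-4/5})$, so the same bound holds for $g_a\circ g_b$ in every $L^p$, up to a factor $\log N$. All the other factors are bounded in every $L^p$. This treats the diagrams with a vector pair.
\item If there is no vector pair but there is a singleton, we bound the two parts of $\Delta$ separately. For each of them, the squared norm is the mean over two independent samples of a product of scalar products, at least one of which involves both samples. It is $O(1/M)$ for the empirical law and $O(M^{-1/2})$ for the Gaussian law.
\item If there are only scalar pairs, we use that under both laws $\scal{v_a,v_b}=\delta_{ab}+O(M^{-1/2})$ in every $L^p$. The leading terms cancel.
\end{itemize}
Take $\kappa=1/(400m)$ and fix $k_0$. Proposition \ref{prop:tensor} shows that $1_\Omega\nn_{k_0}\to0$ in probability, and $\P(\Omega)\geq1-C/k_0$ by Proposition \ref{prop:flat}. By \eqref{eq:resolvent}, on $\Omega$ the integral of our monomial under $\Delta$ is a finite sum of contractions of tensors $D_\pi(k_0)$ with copies of $(O_{k_0}+s)^{-1}$. This matrix is bounded in probability by Lemma \ref{lem:green}. Since $k_0$ is arbitrary, the integral tends to zero in probability.

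{\bf From moments to laws:} Given all the outcomes, consider the empirical law of the $Z(\mathbf r_i)$ and the law of $Z(\mathbf g)$. We have shown that the difference of their moments of any order tends to zero in probability. The second moment of the first law is bounded in probability, by \eqref{eq:block} and Lemma \ref{lem:green}, so the same is true of the second law. A polynomial of degree two in Gaussian variables satisfies $\norm{Y}_{L^p}\leq(p-1)\norm{Y}_{L^2}$ for $p\geq2$ (\cite{Janson}, Theorem 5.10). So when their second moments are bounded, all limit points of the laws of $Z(\mathbf g)$ have an exponential moment and are determined by their moments. By compactness, the bounded Lipschitz distance between the two laws tends to zero in probability.

The vectors $g_a$ are independent, and identically distributed for a given value of $\sigma_a$. Hence the law of $\sigma+Z(\mathbf g)$ is invariant under $H_\sigma$. Write $G_i=(O^{A_i}+\sigma)^{-1}$. For $h\in H_\sigma$ and $f$ continuous with compact support, we obtain
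\[
\frac1M\sum_{i=1}^M\E\Big(1_{s_{A_i}=\sigma}\big(f(G_i)-f(hG_ih^T)\big)\Big)\longrightarrow0~.
\]
The $M$ blocks were arbitrary, so the same holds for the average over all the blocks. By \eqref{eq:born} the indicator may be replaced by $2^{-\ell}|\det(O^{A_i}+\sigma)|$, which is invariant under $H_\sigma$. Finally, $O\mapsto(O+\sigma)^{-1}$ is a homeomorphism from $U_\sigma$ onto a closed set of matrices. So every continuous function with compact support in $U_\sigma$ has the form $|\det(O+\sigma)|f((O+\sigma)^{-1})$, and the proposition follows.
\end{proof}

\begin{lem}\label{lem:rigid}
For $\ell\geq3$, the restriction of $\nu_\ell$ to the non-diagonal reflections is invariant under $\mathrm{SO}(\ell)$.
\end{lem}

\begin{proof}
Fix $a\neq b$, and let $U$ be the union of the $U_\sigma$ with $\sigma_a=\sigma_b$. The rotations of the plane $(a,b)$ belong to all the corresponding groups $H_\sigma$, so they preserve the restriction of $\nu_\ell$ to $U$. They also fix the diagonal elements of $U$. Since the plane rotations generate $\mathrm{SO}(\ell)$, it suffices to show that almost every non-diagonal reflection lies in $U$.

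Every reflection lies in some $U_\sigma$. Let $\sigma_a\neq\sigma_b$ and choose a third index $c$. Up to exchanging $a$ and $b$, we have $\sigma_c=\sigma_b$. Let $O\in U_\sigma$ and $G=(O+\sigma)^{-1}$. If $O\notin U$, then the outcome $\sigma^{ac}$ has probability zero, so $G_{ac}=0$ by \eqref{eq:pivot}. On the other hand, if $O$ is not diagonal, Lemma \ref{lem:green} shows that the block of $G$ between the two eigenspaces of $\sigma$ is nonzero. Then $(hGh^T)_{ac}\neq0$ for almost every $h\in H_\sigma$. By Proposition \ref{prop:partial}, the non-diagonal elements of $U_\sigma\setminus U$ form a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:universal}]
Let $\ell'\geq3$ be a multiple of $\ell$, and extract a further subsequence along which $\nu_{\ell'}$ exists. Flatness is a closed condition, and diagonal reflections are not flat. By Proposition \ref{prop:flat}, they have mass at most $C\ell'^{-2}$ under $\nu_{\ell'}$.

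The measure $\nu_\ell$ is obtained from $\nu_{\ell'}$ by choosing one of the $\ell'/\ell$ sub-blocks $A$ and measuring the others. Indeed this operation is weakly continuous by \eqref{eq:born}, since the outcomes at which $O^A$ is singular have probability zero. It also commutes with the rotations of $A$. By Lemma \ref{lem:rigid}, $\nu_\ell$ is the sum of an $\mathrm{SO}(\ell)$-invariant measure and a measure of mass at most $C\ell'^{-2}$. Letting $\ell'\to\infty$, we see that it is invariant.

Finally $\tr O^A=\sum_{x\in A}s_x$ by Lemma \ref{lem:step}. The entries of $O$ tend to zero, so $s_A$ is asymptotically uniform by \eqref{eq:born}. This identifies $\nu_\ell$.
\end{proof}

\begin{rem}
The theorem applies to $O=n^{-1/2}\mathsf H$ for any symmetric Hadamard matrix $\mathsf H$, since then $w=J$.
\end{rem}

\section{Deep thermalization after a quench from the N\'eel state}

\subsection{The chain and its projected ensemble}

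We consider on $\Z$ the Hamiltonian
\[
H=\sum_{x}\sum_{m=1}^{m_0}h_m\left(c_x^*c_{x+m}+c_{x+m}^*c_x\right)~,\qquad h_m\in\mathbb R~,\quad h_1\neq0~.
\]
In the N\'eel state the even sites are occupied and the odd ones are empty. Let $\Sigma=\diag((-1)^x)$, and let $\mathsf h$ be the part of the one-particle Hamiltonian with $m$ odd. It anticommutes with $\Sigma$, while the part with $m$ even commutes with both. So at time $t$ the matrix $2\scal{c_y^*c_x}-\delta_{xy}$ is $e^{-2it\mathsf h}\Sigma$. Let $V$ be the diagonal matrix equal to $1$ on even sites and to $i$ on odd sites. Then $V^*\mathsf hV$ is purely imaginary, and
\[
O_t=V^*e^{-2it\mathsf h}\,\Sigma\,V
\]
is a real reflection on $\ell^2(\Z)$, invariant under even translations. The same formula defines a reflection on a ring of even length $L$.

Formula \eqref{eq:born} and the martingale properties of Lemma \ref{lem:step} remain valid on $\Z$ when finitely many sites are measured. For a finite set $A$, we define $O_t^A$ as the limit of the restriction to $A$ of the conditional matrix as the measured set increases to $\Z\setminus A$. It exists by bounded martingale convergence.

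\begin{theo}\label{theo:main}
For every finite $A\subset\Z$, the matrix $O_t^A$ is almost surely a reflection, and its law converges weakly to the real Gaussian Haar ensemble as $t\to\infty$. The same convergence holds on rings of any even length $L\geq t^4$.
\end{theo}

The proof also shows that at fixed $t$ the ensemble of the ring converges to that of the line as $L\to\infty$. So the order of the limits is the one of \cite{LPDD}.

We first record the dispersive estimates. Put $\omega(p)=4\sum_{m\text{ odd}}h_m\cos(mp)$. Up to phases, the entries of $O_t$ are the Fourier coefficients of $e^{-it\omega}$. The matrix $w_0=O_t\circ O_t$ is a convolution, whose symbol $\hat w(q)$ is the mean over $p$ of $\cos\big(t(\omega(p+q)-\omega(p))\big)$.

\begin{lem}\label{lem:disp}
Let $\beta=1/(2m_0+1)$. For large $t$, on $\Z$ or on a ring of length $L\geq t^4$, and for $|q|\leq\pi$,
\[
\max w_0\leq Ct^{-2\beta}~,\qquad|\hat w(q)|\leq C(t|q|)^{-\beta}~,\qquad c\min(1,t^2q^2)\leq1-\hat w(q)\leq C\min(1,t^2q^2)~.
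\]
\end{lem}

\begin{proof}
Since $h_1\neq0$, the functions $\omega$, $\omega'$ and $(\omega(\cdot+q)-\omega)/q$ form a compact family of non-constant trigonometric polynomials of degree at most $m_0$. For such a polynomial $\psi$, the derivatives of orders $2,\dots,2m_0+1$ have no common zero. The van der Corput lemma (\cite{Stein}, Chapter VIII) bounds the integral of $e^{i\phi}$ by $C\lambda^{-1/m}$ on an interval where $|\phi^{(m)}|\geq\lambda$, $m\geq2$. Hence all the Fourier coefficients of $e^{i\lambda\psi}$ are $O(|\lambda|^{-\beta})$, uniformly in the family. This gives the first two bounds. The mean of $1-\cos(\lambda\psi)$ is of order $\lambda^2$ near zero, is positive for $\lambda\neq0$, and tends to $1$ at infinity, which gives the third. On the ring the integrals become Riemann sums, with an error $O(e^{Ct-L/2})$ by analyticity.
\end{proof}

In particular $K_0(\varphi)\leq Ct^2|\nabla\varphi|^2$, where $\nabla$ is the discrete gradient; this upper bound holds for all $t$. We call \emph{tent of width $b$} over an interval the function equal to $1$ on the interval and decreasing linearly to $0$ at distance $b$. It satisfies
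\begin{align}\label{eq:tent}
K_0(\varphi)\leq Ct^2/b~.
\end{align}

Put $\eta=\beta/100$, $n=\lfloor t^{10\eta}\rfloor$ and $W=\{1,\dots,n\}$. The theorem is a consequence of the following proposition, which is proved in the next two subsections.

\begin{prop}\label{prop:window}
On the ring of even length $L\in[t^4,t^4+2]$, with probability tending to one,
\[
\norm{O_t^W\circ O_t^W-J}\leq n^{-1/40}~.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:main}]
It is enough to treat $A=\{1,\dots,\ell\}$ with $\ell$ even. Indeed any finite set is contained in an even translate of such a block, and measuring a part of the block preserves the invariance under the rotations of the other part, as well as the uniform law of the signs.

On the ring of Proposition \ref{prop:window}, we apply Theorem \ref{theo:universal} to $O_t^W$, conditionally on the outcomes outside $W$. All the blocks have the same projected ensemble by translation invariance. So the ensemble of $A$ converges to the Haar ensemble.

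To change the volume, we measure only the sites of $A^c$ within distance $b$ of $A$. Let $Y_b$ be the restriction to $A$ of the resulting matrix, and let $\varphi$ be the tent of width $b$ over $A$. At this stage $K(\varphi)=\ell-|Y_b|^2$. The martingale properties and \eqref{eq:tent} give, on the line as on the ring,
\[
\E|O_t^A-Y_b|^2\leq\E\left(\ell-|Y_b|^2\right)\leq Ct^2/b~.
\]
Letting $b\to\infty$ on the line, we see that the symmetric contraction $O_t^A$ has $|O_t^A|^2=\ell$, so it is a reflection. Now take $b=\lfloor t^3\rfloor$. By \eqref{eq:born}, $\P(s)$ and the entries of $\P(s)Y_b$ are determinants of size $O(b)$. They involve only entries of $O_t$ within distance $b$ of $A$, which differ between the ring and the line by $O(e^{Ct-L/2})$. So the means of a bounded Lipschitz function of $Y_b$ differ by $O(e^{Cb-L/2})$. This tends to zero for any $L\geq t^4$, as does $t^2/b$.
\end{proof}

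\subsection{The classical network of the ring}

From now on $L\in[t^4,t^4+2]$. To a set $S$ disjoint from $W$ we associate its density $\eps=|S|/L$ and
\[
k=t\sqrt\eps~,\qquad b=t/\sqrt\eps~.
\]
The random walk with transitions $w_0$ travels a distance of order $b$ before it meets $S$, and $k=\eps b$ is the typical number of points of $S$ within this distance. We say that $S$ is \emph{regular} if $k\geq t^\eta$ and every interval $I$ of length at least $b$ contains between $\eps|I|/2$ and $2\eps|I|$ points of $S$.

\begin{lem}\label{lem:classical}
Let $S$ be regular, let $\Pi_S$ be the coordinate projection on $S$, and let $1-\bar w=\Sc_{W\cup S}K_0$.
\begin{enumerate}
\item We have $\scal{z,(K_0+\Pi_S)^{-1}z}\leq C(|z|^2+|z|_1^2/k)$ and $\max\bar w\leq C(t^{-2\beta}+1/k)$.
\item Let $f$ be equal to $0$ on $W$ and to $1$ on $S$, with $K_0f=0$ elsewhere. Then $K_0(f)\leq Ck$, and $e_x=-(K_0f)_x$ satisfies $0\leq e_x\leq Ck/n$ for $x\in W$.
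\item We have $\norm{\bar w_{WW}-J}\leq Ck/n$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first assertion, decompose a function as $\phi=g+h$, where $g$ contains the frequencies $|q|\leq1/t$. By Lemma \ref{lem:disp}, $|h|^2+t^2|\nabla g|^2\leq CK_0(\phi)$. Cut the ring into intervals $I$ of length between $b$ and $2b$. For $x,y\in I$ we have $g_x^2\leq2g_y^2+4b\sum_I(\nabla g)^2$. We average over $y\in I\cap S$ and sum over $x$. Since $\eps b^2=t^2$, we get $\eps|g|^2\leq C(|\Pi_Sg|^2+t^2|\nabla g|^2)$. Hence $K_0+\Pi_S\geq c(K_0+\eps)$. The symbol of $(K_0+\eps)^{-1}$ is at most $C+C/(t^2q^2+\eps)$, and the mean over $q$ of the second term is $O(1/k)$. This proves the first bound, and the second follows as in \eqref{eq:wbar}.

For the second assertion, $f$ takes its values in $[0,1]$ and minimizes $K_0$ for its values on $W\cup S$. Comparing with $1-\varphi+\Pi_S\varphi$, where $\varphi$ is the tent of width $b$ over $W$, we get $K_0(f)\leq C(t^2/b+k)\leq Ck$. We have $e_x=(w_0f)_x\geq0$ and $\sum_{x\in W}e_x=K_0(f)$. For $x,y\in W$, the Cauchy--Schwarz inequality in Fourier space gives
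\[
|e_x-e_y|^2\leq K_0(f)\,\frac1L\sum_{q\neq0}\frac{\hat w(q)^2\min(4,n^2q^2)}{1-\hat w(q)}\leq Ck\,t^{-2\beta}\leq Ck^2/n^2~,
\]
and so $e_x\leq Ck/n$.

For the third assertion, let $K^W=\Sc_WK_0$, and let $z$ be supported on $W$ with sum zero. Then $|\hat z(q)|^2\leq n|z|^2\min(1,n^2q^2)$. With inverses taken on the orthogonal of the constants,
\[
\scal{z,(K^W)^{-1}z}=\scal{z,K_0^{-1}z}=|z|^2+\frac1L\sum_{q\neq0}\frac{\hat w(q)|\hat z(q)|^2}{1-\hat w(q)}=\left(1+O(nt^{-\beta})\right)|z|^2~.
\]
So $\norm{K^W-(1-J)}\leq C/n$. Finally, $1-\bar w_{WW}-K^W=\bar w_{WS}(1-\bar w_{SS})^{-1}\bar w_{SW}$ is symmetric, with nonnegative entries and row sums $e_x$. Its norm is therefore at most $Ck/n$.
\end{proof}

\subsection{The state of the window}

The comparison with the classical network is only accurate while $k$ is large. We use it down to $k\simeq t^\eta$, and then show that the remaining sites have a small effect on every row of the window.

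\begin{proof}[Proof of Proposition \ref{prop:window}]
We measure the sites outside $W$ in random order, and write $S$ for the set of those not yet measured. Let $S_1$ be this set when it has $\lceil Lt^{2\eta-2}\rceil$ elements, so that $k\simeq t^\eta$. By the Chernoff bound for sampling without replacement, all the sets $S$ down to $S_1$ are regular, except with a probability smaller than any power of $t$.

Conditionally on $S_1$, Lemma \ref{lem:classical} allows us to apply Proposition \ref{prop:network} with $F=W\cup S_1$, $\mu=\Pi_{S_1}$ and $\rho=t^{-\eta}$. So \eqref{eq:compare} holds with $\delta\prec t^{-\eta/2}$. In particular we may assume that $|d|\leq1/2$ at every step until $S=S_1$, and at that time
\begin{align}\label{eq:WW}
\norm{w_{WW}-J}\prec t^{-\eta/2}~.
\end{align}

{\bf Each site of $W$ is weakly coupled to $S_1$:} Fix $x\in W$, and define $p$ and $P$ as in Proposition \ref{prop:network} with $T=W^c$. We want to bound $|p|_1$.

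Fix one of the cardinalities, condition on the corresponding regular set $S$, and take $f$ from Lemma \ref{lem:classical}. While the sites outside $W\cup S$ are measured, we follow
\[
Y=\sum_yw_{xy}f_y=-(Kf)_x~.
\]
It starts at $e_x$ and ends at $|p|_1$. By Lemma \ref{lem:step}, its increment is $-w_{xj}(Kf)_j/(1-d^2)-(Xf)_x$.

For the first term, $(\bar Kf)_j=0$ at every candidate $j$, and $(\bar K+\mu)(1-f)=K_0(f)\leq Ck$. Both $K$ and $\bar K$ vanish on the constants, so \eqref{eq:compare} gives $|(K-\bar K)f|^2\leq C\delta^2k$. Therefore $\sum_jw_{xj}|(Kf)_j|\leq C\delta\sqrt k\,P$.

The second term is centered, and
\[
(Xf)_x=2\xi O_{xj}\Big(\sum_yO_{xy}f_yO_{yj}+O(|O_{xj}|)\Big)~.
\]
Since $w_{xj}\leq P$, $0\leq f\leq1$ and $O$ is orthogonal, its squares add up over $j$ to at most $C(PY+P^2)$. Lemma \ref{lem:conc} gives $Y_*\prec k/n+\delta\sqrt k\,P_*+(P_*Y_*)^{1/2}+P_*$. Since $k\geq t^\eta$, we obtain, simultaneously for all the sets $S$,
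\begin{align}\label{eq:mass}
|p|_1\prec k/n+(kt^{-\eta})^{1/2}P_*~.
\end{align}
On the other hand, $\scal{p,\bar wp}\leq C(t^{-2\beta}+1/k)|p|_1^2$ by Lemma \ref{lem:classical}. We insert this in \eqref{eq:row}, using $|p|_1\leq1$ when $k\geq n$ and \eqref{eq:mass} when $k\leq n$. This gives $P_*^2\prec1/n+t^{-\eta}P_*^2$, so $P_*\prec n^{-1/2}$. At the time when $S=S_1$, \eqref{eq:mass} becomes
\begin{align}\label{eq:weak}
\max_{x\in W}\sum_{y\in S_1}w_{xy}\prec t^{-5\eta}~.
\end{align}

{\bf The last measurements:} At this time, let $v_x$ be the part of the row $x\in W$ of $O$ supported on $S_1$. We now measure $S_1$, and call $\lambda$ the composition of the corresponding maps $r\mapsto r'$. The rows of $O$ are transported by these maps, which fix the vectors supported on $W$. So the row $x$ of $O_t^W$ differs from the row $x$ of $O_{WW}$ by $\lambda(v_x)$. Recall that $\E|\lambda(v)|^2\leq|v|^2$ for any vector $v$ known at this time.

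Let $S_2$ be the set of sites of $S_1$ within distance $t^{2+\eta}$ of $W$. By regularity $|S_2|\leq Ct^{3\eta}$. Let $z_x$ be the part of $v_x$ outside $S_2$, and let $\varphi$ be the tent of width $t^{2+\eta}$ over $W$. Then
\[
\E\sum_{x\in W}|z_x|^2\leq\E K(\varphi)\leq K_0(\varphi)\leq Ct^{-\eta}~.
\]
By the Cauchy--Schwarz inequality,
\[
\max_{x\in W}|\lambda(v_x)|^2\leq2\max_{x\in W}|v_x|^2\sum_{y\in S_2}|\lambda(1_{\{y\}})|^2+2\sum_{x\in W}|\lambda(z_x)|^2~.
\]
By \eqref{eq:weak} and the Markov inequality, this is at most $t^{-2\eta/3}$ with probability tending to one. On this event, the symmetric matrix $O_t^W\circ O_t^W-w_{WW}$ has absolute row sums at most $2t^{-\eta/3}$, and so has norm at most $2t^{-\eta/3}$. With \eqref{eq:WW} we get $\norm{O_t^W\circ O_t^W-J}\leq t^{-\eta/4}\leq n^{-1/40}$.
\end{proof}

\subsection{The example of the tight-binding chain}

For $m_0=1$, Theorem \ref{theo:main} is the infinite-temperature prediction of \cite{LPDD}. The density matrix of a quasi-free state is a polynomial in its covariance matrix. So the theorem gives the convergence of all the moments of the projected state, and of the law of any entanglement entropy inside $A$.

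Take for instance two neighboring sites. In the limit they are both empty with probability $1/4$, and both occupied with probability $1/4$. With probability $1/2$ they share one particle, and
\[
O^A=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}
\]
with $\theta$ uniform. The conditional density of the first site then follows the arcsine law, and the mean entanglement entropy between the two sites converges to $\log2-1/2$.

\begin{rem}
The proof gives no rate of convergence; the simulations of \cite{LPDD} suggest a power law. It also does not cover the initial states with non-constant momentum distribution considered in \cite{LPDD}, for which the matrix $O_t$ keeps entries of order one.
\end{rem}

\end{document}
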